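\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cY}{{\mathcal Y}}
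\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tp}{tp}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\ip}[1]{\langle #1 \rangle}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}

\title{$1$-bounded entropy as a rate of generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $1$-bounded entropy, which is defined by counting matrix approximations, can be read off from the abstract $\mathrm{II}_1$ factor $\cQ=\prod_{n\to\cU}M_n(\bC)$. Consider the copies of a diffuse separable algebra $\cM$ inside $\cQ$ that are anchored in a fixed sequential commutation orbit. If $k(\epsilon)$ such copies are needed to generate an arbitrary self-adjoint contraction of $\cQ$ to within $\epsilon$, then $\log(1/\epsilon)/k(\epsilon)$ converges to the $1$-bounded entropy of $\cM$ along $\cU$. A second exact formula identifies the entropy with the largest total correlation between one copy, joined with the orbit, and a sequence of independent Gaussian matrices. It follows that the upgraded free independence theorem of Jekel and Kunnawalkam Elayavalli \cite{JKE} is optimal: an algebra that is canonically attached to a Haar unitary of $\cQ$ and contains its orbit either has zero entropy or is all of $\cQ$. We also obtain an axiomatic characterization of the vanishing of $1$-bounded entropy.
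\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Free entropy shows that a von Neumann algebra cannot be assembled from certain pieces by showing that the pieces have too few matrix approximations \cite{Voi96,Ge}. The method is summarized by the $1$-bounded entropy $h(\cN:\cM)$ of Hayes \cite{Hayes}, which builds on work of Jung \cite{Jung}. Jekel and Kunnawalkam Elayavalli \cite{JKE} used it to strengthen Voiculescu's asymptotic freeness theorem \cite{Voi91}. They proved that independent Haar random unitaries, viewed in a matrix ultraproduct, remain free when each is enlarged to an algebra of zero entropy, such as its Pinsker algebra \cite{HJNS}.

In all these arguments entropy is an obstruction, and one may ask whether it is the only one. Must positive entropy destroy freeness? Can a larger canonical algebra stay free for a reason that counting does not detect? What does the numerical value of $h$ say about the algebra? We answer these questions by giving two exact formulas for the entropy, neither of which involves covering numbers or volumes.

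Fix a free ultrafilter $\cU$ on $\bN$ and let $\cQ=\prod_{n\to\cU}M_n(\bC)$. Fix a Haar unitary $a\in\cQ$; any two are unitarily conjugate. The \emph{sequential commutation orbit} of $a$ \cite{KEP} is the set of endpoints $c_l$ of chains $a=c_0,c_1,\dots,c_l$ of Haar unitaries in $\cQ$ with $[c_{i-1},c_i]=0$. Let $\cS$ be the von Neumann algebra generated by this orbit.

Let $\cM$ be a separable Connes embeddable tracial von Neumann algebra, let $\cN\subseteq\cM$ be a diffuse subalgebra, and fix a Haar unitary $a_0\in\cN$. We call an embedding $\pi:\cM\to\cQ$ \emph{anchored} if $\pi(a_0)$ lies in the orbit of $a$, and we then call $\pi(\cN)$ an \emph{anchored copy} of $\cN$. Some condition of this kind is needed, since the unitary conjugates of any diffuse subalgebra generate $\cQ$. We write $h^{\cU}(\cN:\cM)$ for the $1$-bounded entropy computed along $\cU$, so that $h=\sup_{\cU}h^{\cU}$; see \S\ref{subsec: entropy}. The reader may take $\cN=\cM$ throughout.

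Our first result measures exactly how freeness fails when the entropy is positive.

\begin{introthm}[Entropy as correlation] \label{thm: correlation}
Let $G_1^{(n)},G_2^{(n)},\dots$ be independent $n\times n$ complex Ginibre matrices with entries of variance $1/n$, and let $g_j=[G_j^{(n)}]_{n\in\bN}\in\cQ$. Then almost surely
\[
h^{\cU}(\cN:\cM)=\sup_{\pi\text{ anchored}}\ \sum_{j=1}^\infty\norm{E_{\pi(\cN)\vee\cS}(g_j)}_2^2 .
\]
\end{introthm}

The upper bound on the correlation is a union bound of the kind used in \cite{JKE}. For the lower bound, we find a quantum expander inside $\cS$ and use long words to turn separated microstates into almost orthogonal vectors.

Our main theorem has no randomness in its statement. For $\epsilon>0$, let $k(\epsilon)$ be the least $k\geq1$ with the following property: for every self-adjoint contraction $y\in\cQ$, there are anchored embeddings $\pi_1,\dots,\pi_k$ such that
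\[
\norm{y-E_{\pi_1(\cN)\vee\dots\vee\pi_k(\cN)}(y)}_2\leq\epsilon .
\]
We set $k(\epsilon)=\infty$ if there is no such $k$.

\begin{introthm}[Entropy as a rate of generation] \label{thm: rate}
The following limit exists in $[0,\infty]$, and
\[
h^{\cU}(\cN:\cM)=\lim_{\epsilon\to0}\frac{\log(1/\epsilon)}{k(\epsilon)}.
\]
Moreover, $h^{\cU}(\cN:\cM)>0$ if and only if the anchored copies of $\cN$ generate $\cQ$.
\end{introthm}

Thus, in the long run, each additional copy of $\cN$ divides the approximation error by exactly $\exp h^{\cU}(\cN:\cM)$. The right-hand side refers only to embeddings, commutation, and generated subalgebras. In particular, isomorphic matrix ultraproducts give rise to the same entropy $h^{\cU}$.

The proof has two steps. The first is a zero-one law (Proposition \ref{prop: zero one}), which shows that any exponentially large separated family of matrices, together with three fixed elements of $\cS$, generates $\cQ$. This step gives no useful rate. However, it allows us to generate finitely many Gaussian matrices at a fixed cost. In the second step we use these as the seed of a hash function, which converts microstates into a nearly optimal net (Proposition \ref{prop: covering}) and can be reused at every scale.

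We next turn to the optimality of \cite{JKE}. Given a Haar unitary $u\in\cQ$, call a subalgebra $\cA\subseteq\cQ$ \emph{invariant over $u$} if membership of $x$ in $\cA$ depends only on the first-order type $\tp^{\cQ}(u,x)$. Examples are the relative commutant of $u$, the algebra generated by its orbit, and its Pinsker algebra. Below, $\Ent^{\cU}$ is the version of $1$-bounded entropy for types \cite{JekelTypes}, in terms of which \cite[Theorem 4.4]{JKE} is stated.

\begin{introthm}[Free or everything] \label{thm: dichotomy}
Let $u\in\cQ$ be a Haar unitary. Let $\cA\subseteq\cQ$ be a von Neumann subalgebra that is invariant over $u$ and contains the sequential commutation orbit of $u$. Then either $\Ent^{\cU}(\cA:\cQ)=0$ or $\cA=\cQ$.

Consequently, let $u_1,u_2,\dots\in\cQ$ be given by independent Haar random unitaries. Almost surely, whenever each $\cA_j$ is a proper von Neumann subalgebra of $\cQ$ that is invariant over $u_j$ and contains its orbit, the algebras $\cA_1,\cA_2,\dots$ are freely independent.
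\end{introthm}

Most applications of $1$-bounded entropy use only a few permanence properties of the condition $h(\cN:\cM)\leq0$. Our results show that these properties single out the condition. Call a property of inclusions $\cN\subseteq\cM$ of diffuse tracial von Neumann algebras a \emph{notion of smallness} if it satisfies the following axioms.
\begin{enumerate}[(a)]
\item Diffuse abelian subalgebras are small.
\item If $\cN$ is small in $\cM$ and $\pi:\cM\to\cM_1$ is an embedding, then $\pi(\cN)$ is small in $\cM_1$.
\item Any family of small subalgebras of $\cM$ with diffuse intersection generates a small subalgebra of $\cM$.
\item No matrix ultraproduct $\prod_{n\to\cU}M_n(\bC)$ is small in itself.
\end{enumerate}

\begin{introcor}[Axiomatic characterization] \label{cor: axioms}
An inclusion $\cN\subseteq\cM$ of diffuse separable tracial von Neumann algebras satisfies $h(\cN:\cM)\leq0$ if and only if it is small for some notion of smallness.
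\end{introcor}

\subsection{Broader context and motivation}

Finding a description of microstates entropy that avoids counting has long been a goal of the subject. Voiculescu's non-microstates entropy was the main candidate, and it is now known to differ from the microstates version even when both are finite \cite{OpenAIentropy,JekelCounter}. The recently announced isomorphism of the free group factors \cite{OpenAIiso} also implies that free entropy dimension depends on the generators, whereas $1$-bounded entropy is an invariant of the algebra. Theorem \ref{thm: rate} describes this invariant in von Neumann algebraic terms. Matrices enter only through the isomorphism class of the ambient factor $\cQ$.

The results also add to what is known about that factor. Peterson \cite{Peterson} showed that it is not elementarily equivalent to a free group factor. Ando--Goldbring \cite{AG} and Alekseev--Thom \cite{AT} showed that its theory depends on $\cU$, and \cite{AT} recovers the ultraproducts of matrix subalgebras from the abstract factor. Here we recover asymptotic covering numbers at the scale $e^{n^2}$.

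Several ideas come from elsewhere. Theorem \ref{thm: correlation} is a quantitative analogue of Furstenberg's characterization of zero entropy by disjointness from Bernoulli shifts \cite{Furstenberg}. Separating tuples of unitaries by a spectral gap is a theme of Pisier's work \cite{Pisier}, and expanders coming from $\mathrm{SU}(2)$ are used in \cite{AT}. Proposition \ref{prop: covering} is a matrix counterpart of the leftover hash lemma \cite{ILL}, and its iteration is successive refinement in the sense of rate-distortion theory \cite{EC}. Lemma \ref{lem: flatten} rests on Popa's paving argument \cite{Popa}.

We should say what is not achieved. We do not determine the full first-order type of Haar random unitaries, and we do not remove Connes embeddability from the free product results of \cite{JKE}. Nor do we decide whether $h^{\cU}$ depends on $\cU$, or whether property (T) factors, which have finite entropy by \cite{HJKE}, have zero entropy. Theorem \ref{thm: rate} turns the last two questions into generation problems in $\cQ$.

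\subsection{Notation and organization}

We write $M_n=M_n(\bC)$. All traces $\tr$ are normalized, and embeddings are unital and trace-preserving. For finite tuples $x$ and $y$, we put $\ip{x,y}=\sum_i\re\tr(x_i^*y_i)$ and $\norm{x}_2=\ip{x,x}^{1/2}$. Distances always refer to $\norm{\cdot}_2$, while \emph{bounded} refers to the operator norm $\norm{\cdot}$. A statement holds \emph{for most $n$} if it holds on a set belonging to $\cU$. After conjugating, we assume that
\[
a=[A^{(n)}]_{n\in\bN},\qquad A^{(n)}=\diag(1,\zeta_n,\dots,\zeta_n^{n-1}),\qquad\zeta_n=e^{2\pi i/n}.
\]
Since $\cM$ embeds into $\cQ$, every element of the orbit of $a$ equals $\pi(a_0)$ for some anchored $\pi$.

In \S\ref{sec: correlation} we set up the counting and prove Theorem \ref{thm: correlation}. In \S\ref{sec: tools} we establish the zero-one law, the covering result, and a flattening lemma. These are combined in \S\ref{sec: generation} to prove Theorems \ref{thm: rate} and \ref{thm: dichotomy} and Corollary \ref{cor: axioms}.

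\section{Correlation with Gaussian matrices} \label{sec: correlation}

We begin by translating $1$-bounded entropy into the existence of nets and of separated sets in $\cQ$. We then orthogonalize the separated sets and compare them with Gaussian matrices.

\subsection{Useful facts about entropy, nets, and codes} \label{subsec: entropy}

Choose unitaries $v_0=a_0,v_1,v_2,\dots$ generating $\cM$ such that $(v_i)_{i\in I}$ generates $\cN$ for some index set $I\ni0$. Let $\Gamma_j^{(n)}$ be the set of sequences $(X_i)_{i\geq0}$ of $n\times n$ unitaries such that $X_0=A^{(n)}$ and $|\tr f(X)-\tr f(v)|<1/j$ for all words $f$ of length at most $j$ in the letters indexed by $0,\dots,j$ and their inverses. For finite $F\subseteq I$, let $K_{F,\epsilon}(\Gamma)$ be the least number of open $\epsilon$-balls needed to cover the projection of $\Gamma$ to $M_n^F$. Then
\begin{equation} \label{eq: entropy}
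h^{\cU}(\cN:\cM)=\sup_{F,\epsilon}\ \inf_j\ \lim_{n\to\cU}\frac1{n^2}\log K_{F,\epsilon}(\Gamma_j^{(n)}).
\end{equation}
This is the definition from \cite{Hayes}, written with unitary generators and with an ultralimit in place of $\limsup$; see also \cite[\S5]{JekelTypes} and \cite[\S3.2]{JKE}. A diagonal argument gives $h=\sup_{\cU}h^{\cU}$. Since $\cM$ is Connes embeddable, $h^{\cU}(\cN:\cM)\geq0$. We abbreviate this number to $h^{\cU}$.

\begin{defn}
A bounded set $Y\subseteq\cQ^d$ \emph{has entropy at most $t$} if for every $\epsilon>0$ there are finite sets $\Lambda_n\subseteq M_n^d$ such that $|\Lambda_n|\leq e^{(t+\epsilon)n^2}$ for most $n$, and $\lim_{n\to\cU}\dist(y_n,\Lambda_n)\leq\epsilon$ for all $[y_n]\in Y$.
\end{defn}

Such bounds add under Cartesian products. They also pass to images under tuples of $*$-polynomials. Indeed, we may replace $\Lambda_n$ by its nearest-point projection onto a product of operator norm balls containing $Y$, and polynomials are Lipschitz there, uniformly in $n$.

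\begin{defn}
A \emph{code of rate $s>0$} is a sequence $\Omega$ of nonempty finite sets $\Omega_n\subseteq M_n^d$ that are uniformly bounded, are $\delta$-separated for some $\delta>0$ independent of $n$, and satisfy $|\Omega_n|\geq e^{sn^2}$ for most $n$. It is \emph{unitary} if it consists of tuples of unitaries. We write $[\Omega]=\{[X^{(n)}]:X^{(n)}\in\Omega_n\}\subseteq\cQ^d$.
\end{defn}

We state the next lemma for general microstate spaces, since we will also apply it to types.

\begin{lem} \label{lem: codes}
For each $n$, let $\Gamma_1^{(n)}\supseteq\Gamma_2^{(n)}\supseteq\cdots$ be sets of sequences $(X_i)_i$ in $M_n$ with $\norm{X_i}\leq r_i$, where $r_i$ is independent of $n$. Let $H$ be the right-hand side of \eqref{eq: entropy}. Let $S$ be the set of sequences in $\cQ$ that have a representative $X^{(n)}$ lying, for each $j$, in $\Gamma_j^{(n)}$ for most $n$. For finite $F\subseteq I$, let $S_F$ be the projection of $S$ to $\cQ^F$.
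\begin{enumerate}[(1)]
\item Each $S_F$ has entropy at most $H$.
\item If $0<s<H$, then $[\Omega]\subseteq S_F$ for some $F$ and some code $\Omega$ of rate $s$. The code can be chosen unitary if the sets $\Gamma_j^{(n)}$ consist of sequences of unitaries.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take the centers of a minimal $\epsilon$-cover of the projection of $\Gamma_j^{(n)}$, with $j$ large.

For (2), choose $F$ and $\epsilon$ such that the infimum in \eqref{eq: entropy} exceeds $s$. The sets
\[
E_j=\{n\geq j:K_{F,\epsilon}(\Gamma_j^{(n)})\geq e^{sn^2}\}
\]
belong to $\cU$ and decrease to the empty set. For $n\in E_1$, let $j(n)$ be the largest $j$ with $n\in E_j$, and let $\Omega_n$ be a maximal $\epsilon$-separated subset of the projection of $\Gamma_{j(n)}^{(n)}$ to $M_n^F$. By maximality, $|\Omega_n|\geq e^{sn^2}$. For other $n$, put $\Omega_n=\{(1,\dots,1)\}$. Since $j(n)\to\infty$ along $\cU$, we have $[\Omega]\subseteq S_F$.
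\end{proof}

For the microstate spaces in \eqref{eq: entropy}, the set $S_F$ consists of the tuples $(\pi(v_i))_{i\in F}$, where $\pi:\cM\to\cQ$ is an embedding with $\pi(a_0)=a$. Moving $\pi(a_0)$ around the orbit of $a$ costs no entropy. This follows from the band matrix estimate that underlies \cite[\S2]{JKE}.

\begin{lem} \label{lem: W}
The set $\cW$ of unitaries $w\in\cQ$ with $[waw^*,a]=0$ has entropy at most $0$.
\end{lem}

\begin{proof}
Write $A=A^{(n)}$. For $0<\theta<1$, let $L_\theta$ be the span of the matrix units $e_{jk}$ with $|\zeta_n^j-\zeta_n^k|\leq\theta$. Its real dimension is at most $2\theta n^2$ for large $n$, and $\dist(z,L_\theta)\leq\norm{[A,z]}_2/\theta$ for all $z\in M_n$. The $\norm{\cdot}_2$-unit ball of $L_\theta$ has a $\theta$-net $\Lambda^\theta$ with $|\Lambda^\theta|\leq(3/\theta)^{2\theta n^2}$. Hence every unitary $z$ with $\norm{[A,z]}_2\leq\theta^2$ is within $2\theta$ of $\Lambda^\theta$.

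Put $\sigma=\theta^2/4$ and consider the unitaries $w\in M_n$ with $\norm{[A,wAw^*]}_2\leq\sigma^2$. Divide them into at most $|\Lambda^\sigma|$ classes by choosing a point of $\Lambda^\sigma$ within $2\sigma$ of $wAw^*$. If $w$ and $w_0$ lie in the same class, then
\[
\norm{[A,w_0^*w]}_2=\norm{wAw^*-w_0Aw_0^*}_2\leq\theta^2,
\]
so $w$ is within $2\theta$ of $w_0\Lambda^\theta$. These unitaries are therefore covered by $|\Lambda^\sigma||\Lambda^\theta|$ closed balls of radius $2\theta$. Since $\theta\log(3/\theta)\to0$ as $\theta\to0$, the lemma follows.
\end{proof}

\begin{lem} \label{lem: joins}
For all $k,d\geq1$, there is a countable family $\cY_{k,d}$ of bounded subsets of $\cQ^d$, each of entropy at most $kh^{\cU}$, with the following property. If $\pi_1,\dots,\pi_k$ are anchored, then every $d$-tuple from $\cS\vee\pi_1(\cN)\vee\dots\vee\pi_k(\cN)$ lies in the $\norm{\cdot}_2$-closure of $\bigcup\cY_{k,d}$.
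\end{lem}

\begin{proof}
Let $\cY_{k,d}$ consist of the images of the sets $(S_F)^k\times\cW^l$, for finite $F\subseteq I$ and $l\in\bN$, under $d$-tuples of $*$-polynomials with coefficients in $\mathbb Q+i\mathbb Q$. Lemmas \ref{lem: codes} and \ref{lem: W} give the entropy bound.

Given a chain $a=c_0,\dots,c_l$ of successively commuting Haar unitaries, write $c_i=w_iaw_i^*$ with $w_0=1$. Then $w_{i-1}^*w_i\in\cW$, so $w_l$ is a product of elements of $\cW$. As $a\in\cW$, this shows that $\cS\subseteq\mathrm W^*(\cW)$. It also shows that each anchored $\pi_i$ is conjugate, by a unitary of $\mathrm W^*(\cW)$, to an embedding $\pi_i'$ with $\pi_i'(a_0)=a$. So the algebra in the statement is contained in $\mathrm W^*(\cW)\vee\pi_1'(\cN)\vee\dots\vee\pi_k'(\cN)$, which proves the claim.
\end{proof}

\subsection{Almost orthogonality via spectral gap}

The next lemma provides a quantum expander in every dimension whose limit lies in the orbit of $a$.

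\begin{lem} \label{lem: expander}
There are unitaries $B_1^{(n)},B_2^{(n)},B_3^{(n)}\in M_n$ such that
\begin{equation} \label{eq: gap}
\norm{z-\tr(z)}_2^2\leq\sum_{i=1}^3\norm{[B_i^{(n)},z]}_2^2\qquad\text{for all }z\in M_n,
\end{equation}
and such that each $b_i=[B_i^{(n)}]$ belongs to the sequential commutation orbit of $a$.
\end{lem}

\begin{proof}
Consider the rotations by the angle $\arccos(-3/5)$ about the three coordinate axes. They have infinite order. By Lubotzky--Phillips--Sarnak \cite{LPS}, the sum of these rotations and their inverses has norm at most $2\sqrt5$ in every nontrivial irreducible representation of $\mathrm{SO}(3)$. Lift them to $\gamma_1,\gamma_2,\gamma_3\in\mathrm{SU}(2)$. Let $\sigma_n$ be the $n$-dimensional irreducible representation of $\mathrm{SU}(2)$ in its weight basis, and put $B_i^{(n)}=\sigma_n(\gamma_i)$. Conjugation by $\sigma_n$ on trace-zero matrices is a representation of $\mathrm{SO}(3)$ with no nonzero invariant vectors. Since $6-2\sqrt5>1$, this gives \eqref{eq: gap}. The character formula shows that $b_i$ is a Haar unitary.

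Let $t_n=\diag(e^{i\pi/n},e^{-i\pi/n})$, so that $A^{(n)}$ is a scalar multiple of $\sigma_n(t_n)$. Choose $\kappa_i\in\mathrm{SU}(2)$ with $\kappa_i^{-1}\gamma_i\kappa_i$ diagonal. Then $c_i=[\sigma_n(\kappa_i)A^{(n)}\sigma_n(\kappa_i)^*]$ is a Haar unitary commuting with $b_i$. The group commutator of $t_n$ and $\kappa_it_n\kappa_i^{-1}$ is within $2\pi^2/n^2$ of $1$. Also $\norm{\sigma_n(\gamma)-1}\leq(n-1)\norm{\gamma-1}$, because $\sigma_n(\gamma)$ is a restriction of $\gamma^{\otimes(n-1)}$. Hence $c_i$ commutes with $a$.
\end{proof}

We fix these matrices and write $B=(B_1^{(n)},B_2^{(n)},B_3^{(n)})$, $b=(b_1,b_2,b_3)$, and $\cB=\mathrm W^*(b)\subseteq\cS$. By \eqref{eq: gap}, $\cB'\cap\cQ=\bC$. In particular, $\cB$ is a $\mathrm{II}_1$ factor.

\begin{lem}[Almost orthogonality] \label{lem: words}
Let $\Omega$ be a unitary code in $d$ variables and let $\eta>0$. There are words $f_1,\dots,f_D$ in $d+3$ letters and their inverses such that, for all $n$ and all distinct $X,X'\in\Omega_n$,
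\[
\norm[\bigg]{\frac1D\sum_{j=1}^Df_j(X,B)^*f_j(X',B)}_2\leq\eta .
\]
\end{lem}

\begin{proof}
Put $q=d+3$, $Y=(X,B)$, and $Y'=(X',B)$. Define an operator on $L^2(M_n)$ by
\[
\Psi(z)=\frac1{4q}\sum_{l=1}^q\bigl(2z+Y_l^*zY_l'+Y_lz(Y_l')^*\bigr).
\]
Then $0\leq\Psi\leq1$ and $\ip{z,(1-\Psi)z}=\beta^2/4q$, where $\beta^2=\sum_l\norm{Y_lz-zY_l'}_2^2$. Write $z=\lambda+z_0$ with $\lambda=\tr(z)$. By \eqref{eq: gap}, $\norm{z_0}_2\leq\beta$. If $\delta$ is the separation constant of the code, then
\[
|\lambda|\delta\leq\norm{\lambda(X-X')}_2\leq\beta+2\sqrt d\,\norm{z_0}_2 .
\]
Hence $\norm{z}_2\leq C\beta$ with $C=1+(1+2\sqrt d)/\delta$, and so $\norm{\Psi}\leq1-1/(4qC^2)$. Choose $\ell$, independently of $n$, $X$, and $X'$, such that $\norm{\Psi^\ell(1)}_2\leq\eta$. Expanding $\Psi^\ell(1)$ gives the required list of $D=(4q)^\ell$ words, with repetitions allowed.
\end{proof}

\subsection{Proof of the correlation formula}

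We recall some standard facts about Gaussian vectors; see \cite{DS} and \cite[Chapters 1 and 3]{LT}. If $G$ is a tuple of independent Ginibre matrices, then $\ip{G,z}$ is a centered Gaussian variable of variance $\norm{z}_2^2/2n^2$. A GUE matrix is a centered Gaussian vector in $(M_n)_{\sa}$ with covariance $n^{-2}\mathrm{id}$. Ginibre and GUE matrices have operator norm at most $3$ outside events whose probabilities are summable in $n$.
\begin{enumerate}[(G1)]
\item If $\Xi$ is a Gaussian vector with covariance at most $N^{-1}\mathrm{id}$ and $\Phi$ is $1$-Lipschitz, then for $r>0$ each of the events $\Phi(\Xi)\geq\bE\Phi(\Xi)+r$ and $\Phi(\Xi)\leq\bE\Phi(\Xi)-r$ has probability at most $e^{-Nr^2/2}$.
\item If $\Omega$ is a $\delta$-separated code of rate $s$, then
\[
\lim_{n\to\cU}\bE\max_{X\in\Omega_n}\ip{G,X}\geq\delta\sqrt{s/2}.
\]
This is the Sudakov--Fernique comparison with independent Gaussian variables of standard deviation $\delta/2n$, since the expected maximum of $m$ independent standard Gaussian variables is asymptotic to $\sqrt{2\log m}$.
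\item If $Z$ is a centered Gaussian vector with covariance $C/N$ and $t>0$, then
\[
\bE\exp\Bigl(-\frac N{2t}\norm{Z-y}_2^2\Bigr)=\det(1+C/t)^{-1/2}\exp\Bigl(-\frac N2\ip{y,(t+C)^{-1}y}\Bigr).
\]
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm: correlation}]
We first show that the supremum is at most $h^{\cU}$, which we may assume is finite. Fix $d$, a set $Y\in\cY_{1,d}$, and a rational $\epsilon>0$. Choose nets $\Lambda_n$ for $Y$ with $|\Lambda_n|\leq\exp((h^{\cU}+\epsilon)n^2)$ for all $n$ in some $E\in\cU$. Let $G=(G_1^{(n)},\dots,G_d^{(n)})$ and $g=(g_1,\dots,g_d)$. For $n\in E$, a union bound gives
\[
P\Bigl(\ip{G,z}>\sqrt{h^{\cU}+2\epsilon}\,\norm{z}_2\text{ for some }z\in\Lambda_n\Bigr)\leq e^{-\epsilon n^2}.
\]
By the Borel--Cantelli lemma, almost surely every $y\in Y$ satisfies
\[
\ip{g,y}\leq\sqrt{h^{\cU}+2\epsilon}\,(\norm{y}_2+\epsilon)+\epsilon\norm{g}_2 .
\]
Intersect these countably many events and apply Lemma \ref{lem: joins}. Almost surely, $\ip{g,y}\leq\sqrt{h^{\cU}}\norm{y}_2$ for every $d$, every anchored $\pi$, and every $d$-tuple $y$ from $\pi(\cN)\vee\cS$. Taking $y_j=E_{\pi(\cN)\vee\cS}(g_j)$ gives the desired bound.

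For the reverse inequality, fix rational numbers $0<s<h^{\cU}$ and $0<\eta<1$. Take a unitary code $\Omega$ of rate $s$ from Lemma \ref{lem: codes} and words $f_1,\dots,f_D$ from Lemma \ref{lem: words}. The unit vectors
\[
\mathbf f(X)=D^{-1/2}(f_1(X,B),\dots,f_D(X,B)),\qquad X\in\Omega_n,
\]
are $\sqrt{2(1-\eta)}$-separated. Let $G=(G_1^{(n)},\dots,G_D^{(n)})$. By (G2), (G1), and the Borel--Cantelli lemma, almost surely
\[
\lim_{n\to\cU}\max_{X\in\Omega_n}\ip{G,\mathbf f(X)}\geq\sqrt{(1-\eta)s}.
\]
The maximizers define a point $x\in[\Omega]$, which is a tuple from $\pi(\cN)$ for some anchored $\pi$. The elements $f_j(x,b)$ lie in $\pi(\cN)\vee\cS$, so the Cauchy--Schwarz inequality gives
\[
\sum_{j=1}^D\norm{E_{\pi(\cN)\vee\cS}(g_j)}_2^2\geq(1-\eta)s .
\]
There are countably many choices of $s$ and $\eta$, so the proof is complete.
\end{proof}

\section{Tools for generation} \label{sec: tools}

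Theorem \ref{thm: correlation} says that an algebra of positive entropy captures a part of a Gaussian matrix. We now show that enough copies capture all of it, and then prepare to do so efficiently.

\subsection{A zero-one law}

\begin{prop} \label{prop: zero one}
Let $\Omega$ be any code of positive rate. Then $\cB$ and the coordinates of the points of $[\Omega]$ generate $\cQ$ as a von Neumann algebra.
\end{prop}

\begin{proof}
Let $\cE$ be the algebra they generate, and let $\Sigma_n\subseteq M_n$ be the set of coordinates of points of $\Omega_n$. Let $C_j^{(n)}$ be the set of matrices $\lambda vxv'$, where $\lambda\in\bC$, $|\lambda|\leq1$, $x\in\Sigma_n$, and $v,v'$ are words of length at most $j$ in the unitaries $B_i=B_i^{(n)}$ and their inverses. Put $K_j^{(n)}=2^j\conv C_j^{(n)}$.

Let $G$ be a single Ginibre matrix. Let $\cH_n$ be the Hilbert space of functions $\xi:M_n\to M_n$ with $\norm{\xi}_{\cH_n}^2=\bE\norm{\xi(G)}_2^2<\infty$, and let $\cH$ be the Hilbert space ultraproduct of the $\cH_n$. The identity maps $\iota_n(G)=G$ define a unit vector $\iota\in\cH$. Let $\cV$ be the closure of the set of vectors $[\xi_n]$ such that $\xi_n$ takes values in $K_j^{(n)}$ for some $j$ independent of $n$. This is a complex linear subspace. Let $\Pi$ be the orthogonal projection onto it.

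We first show that $\Pi\iota$ is either $0$ or $\iota$. With $G'$ an independent copy of $G$, define operators on $\cH_n$, and hence on $\cH$, by
\begin{align*}
(O\xi)(G)&=\bE_{G'}\,\xi\bigl(\tfrac12G+\tfrac{\sqrt3}2G'\bigr), & (J\xi)(G)&=-i\,\xi(iG),\\
(L_l\xi)(G)&=B_l\,\xi(B_l^*G), & (R_l\xi)(G)&=\xi(GB_l^*)\,B_l\qquad(l=1,2,3).
\end{align*}
The Ornstein--Uhlenbeck operator $O$ is self-adjoint, and it preserves $\cV$ because each $K_j^{(n)}$ is convex. The other operators are unitaries that preserve $\cV$, as do their inverses. So all of them commute with $\Pi$. Now $O\iota=\iota/2$, and the other operators fix $\iota$. The same relations therefore hold for $\Pi\iota$.

On $\cH_n$, the operator $O$ acts as $2^{-m}$ on the Hermite polynomials of degree $m$. The eigenvalue $1/2$ is thus isolated uniformly in $n$, and its eigenspace consists of the real-linear maps. Hence $\Pi\iota=[T_n]$ for real-linear maps $T_n:M_n\to M_n$. Since $J$ fixes complex-linear maps and negates conjugate-linear ones, we may take $T_n$ to be complex-linear. Identify $x\otimes y$ with the map $G\mapsto xGy$. This identifies the complex-linear maps in $\cH_n$ isometrically with $L^2(M_n)\otimes L^2(M_n)$, and
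\[
L_l(x\otimes y)=B_lxB_l^*\otimes y,\qquad R_l(x\otimes y)=x\otimes B_l^*yB_l .
\]
Apply \eqref{eq: gap} in each tensor leg. With $c_n=(\tr\otimes\tr)(T_n)$, we obtain
\[
\norm{T_n-c_n\iota_n}_{\cH_n}\leq\Bigl(\sum_l\norm{L_lT_n-T_n}_{\cH_n}^2\Bigr)^{1/2}+\Bigl(\sum_l\norm{R_lT_n-T_n}_{\cH_n}^2\Bigr)^{1/2}.
\]
The right-hand side tends to $0$ along $\cU$. So $\iota$ is an eigenvector of the projection $\Pi$, as claimed.

Next, choose a measurable function $\xi_n$ with $\xi_n(G)\in\Sigma_n$ maximizing $\ip{G,\xi_n(G)}$. If $\Omega$ has $d$ coordinates, rate $s$, and separation $\delta$, then (G2) gives
\[
d\lim_{n\to\cU}\bE\ip{G,\xi_n(G)}\geq\delta\sqrt{s/2}>0 .
\]
Since $[\xi_n]\in\cV$, we have $\Pi\iota\neq0$. Therefore $\iota\in\cV$.

It remains to pass from Gaussian matrices to arbitrary ones. Given $0<\epsilon<1$, choose $j$ and $K_j^{(n)}$-valued functions $\xi_n$ with $\norm{\xi_n-\iota_n}_{\cH_n}<\epsilon$ for most $n$. Let $y=[y_n]\in\cQ$, with each $y_n$ unitary. Then $y_nG$ is a Ginibre matrix and $y_n=\bE[(y_nG)G^*]$. Put
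\[
z_n=\bE[\xi_n(y_nG)\,\xi_n(G)^*].
\]
By the Cauchy--Schwarz inequality, $\norm{y_n-z_n}_1\leq\epsilon+(1+\epsilon)\epsilon\leq3\epsilon$ for most $n$.

The matrix $4^{-j}z_n$ lies in the convex hull of the uniformly bounded set $C_j^{(n)}(C_j^{(n)})^*$. Every sequence chosen from these sets represents an element of $\cE$, because there are only finitely many words of length at most $j$. Moreover, in a Hilbert space, any point in the convex hull of vectors of norm at most $R$ is within $R/\sqrt m$ of an average of $m$ of them, as one sees by sampling independently (Maurey's argument). Hence $z=[z_n]$ belongs to $\cE$, and $\norm{y-E_{\cE}(y)}_1\leq2\norm{y-z}_1\leq6\epsilon$. Thus $\cE$ contains every unitary of $\cQ$.
\end{proof}

\subsection{Efficient nets via Gaussian hashing}

Call a self-adjoint element $y$ of $M_n$ or $\cQ$ \emph{flat} if $\norm{y}_2\leq1$ and $\norm{y}_4\leq2$. Volume considerations show that $e^{sn^2}$ points cannot approximate all flat matrices much better than to within $e^{-s}$. The next result says that every unitary code nearly achieves this after a suitable polynomial map. Put
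\[
\rho(s)=14\sqrt s\,e^{-s},\qquad\re z=\tfrac12(z+z^*).
\]

\begin{prop} \label{prop: covering}
Let $\Omega$ be a unitary code of rate $s\geq2$. There are words $f_1,\dots,f_D$, an integer $L$, and elements $\xi_{l,j}\in\cQ$ for $l\leq L$ and $j\leq D$, with the following property. For every flat $y\in\cQ$, there are $x\in[\Omega]$ and $l\leq L$ such that
\[
\norm[\bigg]{y-D^{-1/2}\re\sum_{j=1}^Df_j(x,b)^*\xi_{l,j}}_2\leq\rho(s).
\]
\end{prop}

\begin{proof}
Put $\delta=e^{1-s}$ and $t=\delta^2$. Choose $\eta>0$ so small that $\gamma:=4\eta+\eta^2/4t$ satisfies $2\gamma<\delta^2$, and let $f_1,\dots,f_D$ be given by Lemma \ref{lem: words}. Consider a large $n$ with $|\Omega_n|\geq e^{sN}$, where $N=n^2$ is the real dimension of $(M_n)_{\sa}$.

For $X\in\Omega_n$, define a real-linear isometry
\[
V_X:(M_n)_{\sa}\to M_n^D,\qquad V_Xy=D^{-1/2}(f_j(X,B)y)_{j\leq D}.
\]
Let $\Xi$ be a centered Gaussian vector in $M_n^D$ with covariance $N^{-1}\mathrm{id}$, that is, $\sqrt2$ times a tuple of independent Ginibre matrices. Then each
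\[
Z_X=V_X^*\Xi=D^{-1/2}\re\sum_jf_j(X,B)^*\Xi_j
\]
is a GUE matrix. For $X\neq X'$, the cross-covariance of $Z_X$ and $Z_{X'}$ is $T/N$, where $T=V_X^*V_{X'}$. Thus $T$ is a contraction, and $Ty=\re(Cy)$ for a matrix $C$ with $\norm{C}_2\leq\eta$. A real orthonormal basis of $(M_n)_{\sa}$ is a complex orthonormal basis of $M_n$, so
\begin{equation} \label{eq: T bounds}
\Tr(T^*T)\leq N\eta^2,\qquad\text{and}\qquad|\ip{y,Ty}|\leq\norm{C}_2\norm{y}_4^2\leq4\eta\quad\text{for flat }y.
\end{equation}

Fix a flat $y\in M_n$. We first use a second moment estimate to show that some $Z_X$ is close to $y$ with a probability that is not too small. Let $W_X=\exp(-N\norm{Z_X-y}_2^2/2t)$. By (G3),
\[
\mu:=\bE W_X=\Bigl(\frac t{1+t}\Bigr)^{N/2}\exp\Bigl(-\frac{N\norm{y}_2^2}{2(1+t)}\Bigr)\geq\Bigl(\frac\delta{\sqrt{2e}}\Bigr)^N\geq e^{-sN}.
\]
For $X\neq X'$, apply (G3) to the pair $(Z_X,Z_{X'})$ and the point $\mathbf y=(y,y)$. With
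\[
\Theta=\frac1{1+t}\begin{pmatrix}0&T\\T^*&0\end{pmatrix},
\]
this gives
\[
\frac{\bE W_XW_{X'}}{\mu^2}=\det\Bigl(1-\frac{T^*T}{(1+t)^2}\Bigr)^{-1/2}\exp\Bigl(\frac N{2(1+t)}\ip{\mathbf y,(1-(1+\Theta)^{-1})\mathbf y}\Bigr).
\]
Since $1-(1+\Theta)^{-1}\leq\Theta$, the exponential factor is at most $e^{N|\ip{y,Ty}|}$. For $0\leq\lambda\leq1$ we have
\[
-\log\Bigl(1-\frac\lambda{(1+t)^2}\Bigr)\leq\frac\lambda{(1+t)^2-\lambda}\leq\frac\lambda{2t},
\]
so the determinant factor is at most $e^{\Tr(T^*T)/4t}$. By \eqref{eq: T bounds}, $\bE W_XW_{X'}\leq\mu^2e^{N\gamma}$.

Let $W=\sum_XW_X$. Since $W_X^2\leq W_X$ and $\bE W=|\Omega_n|\mu\geq1$, we get $\bE W^2\leq2e^{N\gamma}(\bE W)^2$. By the Paley--Zygmund inequality, $W\geq\frac12\bE W$ with probability at least $\frac18e^{-N\gamma}$. On that event some $X$ satisfies $W_X\geq\frac12e^{-sN}$, and hence $\norm{Z_X-y}_2^2\leq4st$. Thus the function
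\[
\Phi_y(\Xi)=\min_{X\in\Omega_n}\norm{V_X^*\Xi-y}_2
\]
satisfies $P(\Phi_y\leq2\sqrt s\,\delta)\geq\frac18e^{-N\gamma}$.

We now boost this probability. The function $\Phi_y$ is $1$-Lipschitz. For large $n$, uniformly in $y$, the lower tail in (G1) gives
\[
\bE\Phi_y\leq2\sqrt s\,\delta+\sqrt{2\gamma+2N^{-1}\log8}\leq(2\sqrt s+1)\delta .
\]
The upper tail then gives $P(\Phi_y>(2\sqrt s+2)\delta)\leq e^{-N\delta^2/2}$.

Choose $L$ with $L\delta^2/2>\log(3/\delta)$, and let $\Xi^1,\dots,\Xi^L$ be independent copies of $\Xi$. The set of flat matrices contains a $\delta$-net of itself with at most $(3/\delta)^N$ points. By a union bound, with probability tending to $1$, every point $y$ of the net satisfies $\min_l\Phi_y(\Xi^l)\leq(2\sqrt s+2)\delta$. With probability tending to $1$, we also have $\norm{\Xi_j^l}\leq5$ for all $l$ and $j$. Fix such an outcome for each of the large $n$ under consideration, and put $\Xi^l=0$ for the other $n$. For most $n$, every flat $y\in M_n$ then satisfies
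\[
\min_l\Phi_y(\Xi^l)\leq(2\sqrt s+3)\delta\leq\rho(s).
\]
Let $\xi_{l,j}\in\cQ$ be the class of $\Xi_j^l$. A flat element of $\cQ$ has a bounded self-adjoint lift, which can be made flat by scalar factors tending to $1$. Choosing minimizers for each $n$ and passing to the ultraproduct proves the proposition.
\end{proof}

\subsection{Flattening}

The error left by Proposition \ref{prop: covering} need not be a small multiple of a flat element. To iterate, we flatten it by an isometry with coefficients in $\cB$.

\begin{lem} \label{lem: flatten}
Let $r\in\cQ$ be self-adjoint with $\norm{r}_2=1$. There are projections $p_1,\dots,p_m\in\cB$ with sum $1$ and signs $\varepsilon_{ij}=\varepsilon_{ji}$ such that the map $\Delta(x)=\sum_{i,j}\varepsilon_{ij}p_ixp_j$ sends $r$ to a flat element.
\end{lem}

Note that any such $\Delta$ is a $\norm{\cdot}_2$-isometry with $\Delta^2=\mathrm{id}$. It preserves self-adjointness, and it preserves every subalgebra containing $\cB$.

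\begin{proof}
We first find a partition with $\norm{\sum_ip_ir^2p_i}_2\leq2$, following Popa \cite{Popa}. Write $r^2=x_1+x_0$, where $x_1=E_{\cB}(r^2)$. Approximate $x_1$ by a diagonal element of a unital matrix subalgebra of $\cB$, and take the projections onto the Fourier basis. This gives a partition with $\norm{\sum_ip_ix_1p_i-1}_2\leq1/2$, and the inequality persists under refinement.

Given any partition in $\cB$, the element $z_i=p_ix_0p_i$ has trace zero. Since $(p_i\cB p_i)'\cap p_i\cQ p_i=\bC p_i$, the closed convex hull of the conjugates of $z_i$ by unitaries of $p_i\cB p_i$ contains $0$. So there is such a unitary $w_i$, with finite spectrum, satisfying $\norm{w_iz_iw_i^*-z_i}_2\geq\norm{z_i}_2$. Let $z_i'=\sum_qqz_iq$, where $q$ runs over the minimal spectral projections of $w_i$. As $z_i'$ commutes with $w_i$, we have $\norm{z_i-z_i'}_2\geq\frac12\norm{z_i}_2$, and therefore $\norm{z_i'}_2^2\leq\frac34\norm{z_i}_2^2$. After finitely many such refinements, $\norm{\sum_ip_ix_0p_i}_2\leq1/2$. This gives the desired partition.

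Now let $(r_\alpha)$ list the self-adjoint elements $p_irp_i$ and $p_irp_j+p_jrp_i$ for $i<j$. Then $\sum_\alpha r_\alpha^2=\sum_ip_ir^2p_i$. Choose the signs $\varepsilon_\alpha$ independently and uniformly. Expanding the fourth power and using $|\tr(r_\alpha r_\beta r_\alpha r_\beta)|\leq\tr(r_\alpha^2r_\beta^2)$, we get
\[
\bE\norm[\Big]{\sum_\alpha\varepsilon_\alpha r_\alpha}_4^4\leq3\norm[\Big]{\sum_\alpha r_\alpha^2}_2^2\leq12 .
\]
Hence some choice of signs gives $\norm{\Delta(r)}_4\leq2$.
\end{proof}

\section{General generation results} \label{sec: generation}

We can now prove the remaining statements from the introduction.

\subsection{The rate of generation}

\begin{proof}[Proof of Theorem \ref{thm: rate}]
We first bound $k(\epsilon)$ from below. Suppose that $Y_1,Y_2,\dots\subseteq\cQ$ each have entropy at most $t$, where $t<\log(1/20\epsilon)$. We claim that some self-adjoint contraction has distance at least $3\epsilon$ from every $Y_i$.

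Let $Z$ be an $n\times n$ GUE matrix. By (G3) and Markov's inequality, $P(\norm{Z-z}_2\leq r)\leq(\sqrt e\,r)^{n^2}$ for all $r>0$ and all self-adjoint $z$, and hence for all $z\in M_n$. In particular, $P(\norm{Z/3-z}_2\leq4\epsilon)\leq(20\epsilon)^{n^2}$. Choose $t'$ strictly between $t$ and $\log(1/20\epsilon)$. For each $i$, choose $\epsilon$-nets $\Lambda_n^i$ for $Y_i$ with $|\Lambda_n^i|\leq e^{t'n^2}$ for most $n$. By the Borel--Cantelli lemma, almost surely $\norm{Z}\leq3$ for large $n$, and for each $i$ we have $\dist(Z/3,\Lambda_n^i)>4\epsilon$ for most $n$. The class of $Z/3$ proves the claim.

If $0<h^{\cU}<\infty$, apply the claim to the family $\cY_{k,1}$ from Lemma \ref{lem: joins}. We obtain
\[
k(\epsilon)\,h^{\cU}\geq\log(1/20\epsilon).
\]
If $h^{\cU}=0$, apply it to $\bigcup_k\cY_{k,1}$. This shows that the anchored copies do not generate $\cQ$, and that $k(\epsilon)=\infty$ for $\epsilon<1/20$. In every case,
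\[
\limsup_{\epsilon\to0}\frac{\log(1/\epsilon)}{k(\epsilon)}\leq h^{\cU},
\]
and the theorem is proved when $h^{\cU}=0$.

Now let $0<s<h^{\cU}$. By Lemma \ref{lem: codes}, there is a unitary code $\Omega$ of rate $s$ such that each point of $[\Omega]$ is a tuple from an anchored copy. Each $b_i$ also lies in an anchored copy, by Lemma \ref{lem: expander}. Proposition \ref{prop: zero one} therefore shows that the anchored copies generate $\cQ$.

Fix $m$ so large that $ms\geq2$ and $\theta:=2\rho(ms)<1$. The Cartesian power $\Omega^m$ is a unitary code of rate $ms$. Apply Proposition \ref{prop: covering} to it, obtaining $D$ words and finitely many elements $\xi_{l,j}$. Since the anchored copies generate $\cQ$, some finite number $k_0$ of them generate an algebra $\cA_0$ that contains $\cB$ and contains elements $\xi_{l,j}'$ with $\norm{\xi_{l,j}-\xi_{l,j}'}_2\leq\rho(ms)/\sqrt D$. Replacing $\xi_{l,j}$ by $\xi_{l,j}'$ increases the error in Proposition \ref{prop: covering} by at most $\rho(ms)$. Hence every flat element of $\cQ$ is within $\theta$ of a self-adjoint element of an algebra generated by $\cA_0$ and $m$ anchored copies.

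Let $r\in\cQ$ be nonzero and self-adjoint. By Lemma \ref{lem: flatten}, choose $\Delta$ such that $\Delta(r)/\norm{r}_2$ is flat, and approximate this element by $z$ as above. Then $\norm{r}_2\Delta(z)$ is a self-adjoint element of the same algebra as $z$, and
\[
\norm[\big]{r-\norm{r}_2\Delta(z)}_2\leq\theta\norm{r}_2 .
\]
Start with any self-adjoint contraction and apply this step repeatedly to the remainder. The algebra $\cA_0$ is the same at every step. After $q$ steps we have used at most $k_0+mq$ anchored copies, and the error is at most $\theta^q$. Thus
\[
k(\epsilon)\leq k_0+m\Bigl\lceil\frac{\log(1/\epsilon)}{\log(1/\theta)}\Bigr\rceil\qquad(0<\epsilon<1),
\]
and so
\[
\liminf_{\epsilon\to0}\frac{\log(1/\epsilon)}{k(\epsilon)}\geq\frac{\log(1/\theta)}m=s-\frac{\log(28\sqrt{ms})}m .
\]
Let $m\to\infty$, and then let $s$ increase to $h^{\cU}$.
\end{proof}

\subsection{Maximality phenomena for zero entropy}

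We use two results about the entropy for types.
\begin{enumerate}[(1)]
\item Suppose that $a\in\cA\subseteq\cQ$ and $\Ent^{\cU}(\cA:\cQ)\neq0$. Then there are a sequence $x=(x_i)_i$ in $\cA$, radii $r_i$, and a decreasing neighborhood base $(\cO_j)_j$ of $\tp^{\cQ}(a,x)$ in the corresponding compact space of types, such that the right-hand side of \eqref{eq: entropy}, with $F$ ranging over all finite sets of indices, is positive for
\[
\Gamma_j^{(n)}=\{(X_i)_i:\norm{X_i}\leq r_i,\ \tp^{M_n}(A^{(n)},X)\in\cO_j\}.
\]
This is \cite[Lemma 3.10]{JKE}, combined with the definition and monotonicity of $\Ent^{\cU}$ and the metrizability of the space of types.
\item Let $u_1,u_2,\dots\in\cQ$ be given by independent Haar random unitaries. Almost surely, any algebras $\cA_j\ni u_j$ with $\Ent^{\cU}(\cA_j:\cQ)=0$ are freely independent \cite[Lemma 3.4 and Theorem 4.4]{JKE}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm: dichotomy}]
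After conjugating, assume that $u=a$. Suppose that $\Ent^{\cU}(\cA:\cQ)\neq0$. Apply Lemma \ref{lem: codes} to the microstate spaces in (1), obtaining a code $\Omega$ of positive rate. By {\L}o{\'s}'s theorem, each coordinate $x_i'$ of each point of $[\Omega]$ satisfies $\tp^{\cQ}(a,x_i')=\tp^{\cQ}(a,x_i)$. Hence $x_i'\in\cA$ by invariance. Since also $\cB\subseteq\cS\subseteq\cA$, Proposition \ref{prop: zero one} gives $\cA=\cQ$. The second assertion of the theorem follows from the first and (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: axioms}]
The condition $h(\cN:\cM)\leq0$ satisfies (a), (b), and (c) by the standard permanence properties of $h$; see \cite{Hayes} and \cite[\S2.3]{HJKE}. It satisfies (d) because matrix ultraproducts have infinite $1$-bounded entropy \cite{JekelTypes}. So it is a notion of smallness.

Conversely, suppose that $\cN$ is small in $\cM$ for some notion of smallness, but $h(\cN:\cM)>0$. Then $\cM$ is Connes embeddable, and $h^{\cU}(\cN:\cM)>0$ for some $\cU$. Let $\pi$ be anchored, with chain $a=c_0,\dots,c_l=\pi(a_0)$. By (a) and (b), the algebras
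\[
\mathrm W^*(c_0,c_1),\quad\dots,\quad\mathrm W^*(c_{l-1},c_l),\quad\pi(\cN)
\]
are small in $\cQ$. Consecutive ones have diffuse intersection, so by repeated use of (c) they generate a small algebra $\cA_\pi$. All the algebras $\cA_\pi$ contain $a$, so together they generate a small algebra, again by (c). By Theorem \ref{thm: rate} this algebra is $\cQ$, which contradicts (d).
\end{proof}

\end{document}
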